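\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\FI}{\overline F_I}
\newcommand{\GI}{\overline G_I}
\newcommand{\Lcal}{\mathcal L}
\newcommand{\Scal}{\mathcal S}
\newcommand{\ind}{\mathbf 1}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Lyapunov Exponents and Slowly Varying Tails]{Iterated Random Functions, Lyapunov Exponents and Slowly Varying Tails}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $R$ have a stationary law of the Markov chain $R_{n+1}=\Psi_{n+1}(R_n)$, where the i.i.d. maps $\Psi_n$ of $\RR^d$ are close to affine maps $A_nt+B_n$ and $\log^+(\|A_n\|\vee|B_n|)$ is heavy-tailed. For $d=1$, Dyszewski placed the tail of $R$ between two multiples of an integrated tail. We replace these bounds by an exact formula, valid for any dependence between the coefficients. We also prove such a formula in every dimension, where it involves the whole Lyapunov spectrum. Subexponentiality is weakened to a convolution condition. For the random difference equation with invertible, irreducible matrices and a long-tailed integrated tail, this condition is necessary as well as sufficient.
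\end{abstract}

\maketitle

\section{Introduction}

Let $\{\Psi_n\}_{n\ge0}$ be i.i.d. random continuous maps of $\RR^d$, and write $\Psi=\Psi_0$. Their iterates form the Markov chain $R_{n+1}=\Psi_{n+1}(R_n)$, whose stationary laws are the solutions of
\begin{equation}\label{fixed}
R\stackrel d=\Psi(R),\qquad R\text{ independent of }\Psi .
\end{equation}
The guiding example is the random difference equation, in which $\Psi_n(t)=A_nt+B_n$ for a matrix $A_n$ and a vector $B_n$. Suppose that $\xi=\log^+(\|A\|\vee|B|)$ is integrable and that the top Lyapunov exponent
\begin{equation}\label{mu}
-\mu=\lim_{n\to\infty}n^{-1}\EE\log\|A_1\cdots A_n\|
\end{equation}
is negative. Then the only solution is the perpetuity $\sum_{n\ge0}A_1\cdots A_nB_{n+1}$, see \cite{BP}.

When the coefficients have power moments, $R$ typically has a power tail. It may be produced by $A$, as in the theorems of Kesten \cite{Kesten} and Goldie \cite{Goldie}, or inherited from $B$, as in those of Grincevi\v cius \cite{Grin} and Grey \cite{Grey}. This paper concerns much heavier input, for which the relevant quantity is the integrated tail $\FI(x)=1\wedge\int_x^\infty\PP[\xi>y]\,dy$.

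This regime was studied by Dyszewski \cite{D} for Lipschitz maps of the line satisfying
\begin{equation}\label{Dclass}
At+B-D\le\Psi(t)\le At^++B^++D,\qquad A>0,\ D\ge0,
\end{equation}
with $\xi=\log^+(A\vee B)$. He assumed that $F_I$ is subexponential, that $\EE\xi^{1+\gamma}<\infty$ for some $\gamma>0$, that $D$ is negligible, and that a large $A$ is rarely accompanied by a large negative $B-D$. His main theorem states that
\begin{equation}\label{Dbounds}
\frac{\PP[R>0]}\mu\le\liminf_{x\to\infty}\frac{\PP[R>x]}{\FI(\log x)}\le\limsup_{x\to\infty}\frac{\PP[R>x]}{\FI(\log x)}\le\frac1\mu .
\end{equation}
It also identifies the limit if $B-D>0$, or if one of $A$, $B$ has a negligible tail relative to the other.

Chen, Rhee and Zwart \cite{CRZ} shortened the proof of the upper bound. The strongest later results known to us are those of Korshunov \cite{K16,K20} on the scalar affine equation. For positive coefficients he removed the extra moment and obtained asymptotics uniform in the time horizon. He also treated signed coefficients when $A$ and $B$ are independent. For the dependent example $B=AY$ he gave a lower bound and pointed out that his majorant cannot match it \cite[Section~4]{K20}. All these asymptotics are one-dimensional and assume subexponentiality.

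We go beyond them in three directions.
\begin{enumerate}
\item We close the gap in \eqref{Dbounds} for the whole class \eqref{Dclass}. The formula needs no extra moment and no assumption on the dependence between the coefficients (Theorem~\ref{line}).
\item We find the tail in every dimension (Theorems~\ref{space} and~\ref{rde}). We require $\mu>0$ but not $\EE\log\|A\|<0$, so a comparison with a scalar recursion is not available.
\item We replace subexponentiality by a weaker condition and show that it is optimal. Let $G_I$ be the integrated tail distribution of $\log^+\|A\|$, and let $F_I$ be long-tailed. For a nondegenerate random difference equation with invertible, irreducible $A$ we prove that
\[
\PP[|R|>x]\sim\frac{\FI(\log x)}\mu\quad\Longleftrightarrow\quad\overline{F_I*G_I}(x)\sim\FI(x)+\GI(x).
\]
\end{enumerate}
Only stationary laws are considered here, not finite time horizons.

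Section 2 collects what we need about heavy tails and random matrices. Section 3 contains the statements, examples and an outline of the method, and Section 4 the proofs. Norms are Euclidean, and unspecified limits are taken as $x\to\infty$.

\section{Subexponential Distributions and Random Matrices}

\begin{df}
A distribution $F$ on $[0,\infty)$ with everywhere positive tail $\overline F$ is \emph{long-tailed}, $F\in\Lcal$, if $\overline F(x+y)\sim\overline F(x)$ for each $y$. It is \emph{subexponential}, $F\in\Scal$, if in addition $\overline{F*F}(x)\sim2\overline F(x)$.
\end{df}

Let $0\le\alpha\le\xi$ be integrable random variables. Define distributions on $[0,\infty)$ by
\begin{equation}\label{FG}
\FI(x)=1\wedge\EE(\xi-x)^+,\qquad\GI(x)=1\wedge\EE(\alpha-x)^+,\qquad x\ge0 .
\end{equation}
For an integrable $X$ and $b>0$, comparing a sum with an integral gives
\begin{equation}\label{sum}
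\frac1b\EE(X-x)^+\le\sum_{n\ge0}\PP[X>x+nb]\le\frac1b\EE(X-x+b)^+ .
\end{equation}
Also $\PP[\xi>x]\le\FI(x-1)-\FI(x)$ for large $x$. Hence $F_I\in\Lcal$ implies
\begin{equation}\label{long}
\sum_{n\ge0}\PP[\xi>x+nb]\sim\frac{\FI(x)}b,\qquad\PP[\xi>x]=o(\FI(x)).
\end{equation}
Our tail assumption is
\begin{equation}\label{C}\tag{C}
F_I\in\Lcal\qquad\text{and}\qquad\overline{F_I*G_I}(x)\sim\FI(x)+\GI(x).
\end{equation}
Its second half is the max-sum equivalence of Embrechts and Goldie \cite{EG}. Let $\eta$ and $\eta'$ have laws $F_I$ and $G_I$, and be independent of each other and of everything else. Put
\[
\Delta_K(x)=\PP[\eta+\eta'>x,\ \eta>K,\ \eta'>K].
\]

\begin{lem}\label{lemC}
Let $F_I\in\Lcal$. Then \eqref{C} is equivalent to
\begin{equation}\label{C2}
\lim_{K\to\infty}\limsup_{x\to\infty}\Delta_K(x)/\FI(x)=0 .
\end{equation}
It holds if $F_I\in\Scal$, and also if $\EE e^{s\alpha}<\infty$ for some $s>0$.
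\end{lem}

\begin{proof}
For large $x$ we have $\GI(x-K)-\GI(x)\le\FI(x-K)-\FI(x)=o(\FI(x))$. Split $\{\eta+\eta'>x\}$ according to whether $\eta'\le K$, $\eta\le K$, or neither. This gives
\[
\overline{F_I*G_I}(x)=G_I(K)\FI(x)+F_I(K)\GI(x)+\Delta_K(x)+o(\FI(x)).
\]
Since $\GI\le\FI$, the equivalence follows on letting $K\to\infty$.

If $F_I\in\Scal$, the case $\alpha=\xi$ shows that \eqref{C2} holds when $\eta'$ has law $F_I$. It then holds for the stochastically smaller law $G_I$.

Finally, $F_I\in\Lcal$ gives the Potter bound $\FI(x-y)\le ce^{sy/2}\FI(x)$ for $x,y\ge0$. If $\EE e^{s\alpha}<\infty$, then $\GI(x)=O(e^{-sx})=o(\FI(x))$, and $\EE\FI(x-\eta')\sim\FI(x)$ by dominated convergence.
\end{proof}

There are subexponential laws whose integrated tail, necessarily long-tailed, is not subexponential \cite{DFK}. So \eqref{C} is strictly weaker than $F_I\in\Scal$. For a related result on light-tailed random walks with heavy perturbations, see \cite{AG}.

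We shall use the theorems of Furstenberg--Kesten and Oseledets in the following form, see \cite[Section~1]{Ruelle}.

\begin{thm}\label{met}
Let $A_1,A_2,\dots$ be i.i.d. $d\times d$ matrices with $\EE\log^+\|A_1\|<\infty$. Put $\Pi_n=A_1\cdots A_n$ and $T_n=A_n\cdots A_1$. There are constants $-\mu=\chi_1\ge\dots\ge\chi_d\ge-\infty$ such that the following holds almost surely. We have $n^{-1}\log\|\Pi_n\|\to-\mu$, and $(T_n^\top T_n)^{1/2n}$ converges to a matrix with eigenvalues $e^{\chi_i}$. If $e_1,\dots,e_d$ is a corresponding orthonormal eigenbasis, then for all $z\ne0$
\[
n^{-1}\log|T_nz|\to\max\{\chi_i:\langle z,e_i\rangle\ne0\}.
\]
\end{thm}

Empty products are the identity. When $0<\mu<\infty$, let $\mu=\mu_1<\dots<\mu_p$ be the distinct finite values of $-\chi_i$, and put
\[
V_j=\{z:\lim_n n^{-1}\log|T_nz|<-\mu_j\},\qquad L_j=\{z:\PP[z\in V_j]=1\}.
\]
Thus $V_j=\operatorname{span}\{e_i:\chi_i<-\mu_j\}$ is a random proper subspace. The subspaces $L_j$ are deterministic. Up to repetitions, they form the filtration of Furstenberg--Kifer \cite{FK} and Hennion \cite{H}. We write $Q_j$ for the orthogonal projection onto $L_j^\perp$.

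\section{Main Result}

\subsection{Statement}

Let $\{(\Psi_n,A_n,C_n,C_n')\}_{n\ge0}$ be i.i.d., where $\Psi_n$ is a continuous map of $\RR^d$, $A_n$ is a matrix and $C_n,C_n'\ge0$. The index $0$ is omitted. We work in one of two settings:
\begin{gather}
d=1,\quad A>0,\quad At-C'\le\Psi(t)\le At^++C\ \text{ for all }t,\quad\EE\log^+C'<\infty;\tag{I}\label{I}\\
d\ge1,\qquad|\Psi(t)-At|\le C\ \text{ for all }t.\tag{II}\label{II}
\end{gather}
Put $\alpha_n=\log^+\|A_n\|$ and $\xi_n=\log^+(\|A_n\|\vee C_n)$. Define $\mu$ by \eqref{mu}, and $F_I$, $G_I$ by \eqref{FG}. We assume throughout that
\[
\EE\xi<\infty,\qquad0<\mu<\infty .
\]
The letter $R$ denotes any solution of \eqref{fixed}, taken independent of the whole sequence. In particular $R$, $(\Psi,A,C)$ and $(V_j)_{j\le p}$ are independent. We need neither uniqueness of the solution nor a Lipschitz condition.

\begin{thm}\label{line}
Assume \eqref{I} and \eqref{C}. Then
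\begin{equation}\label{lineeq}
\PP[R>e^x]=\frac1\mu\int_x^\infty\PP[\Psi(R)>e^y,\ A\vee C>e^y]\,dy+o(\FI(x)).
\end{equation}
Suppose in addition that $\Psi(t)\ge At+\underline B$ for all $t$, where
\begin{equation}\label{tail}
\PP[A\vee\underline B>x]\sim\PP[A\vee C>x],\qquad\PP[A>x,\ \underline B\le-x]=o(\PP[A\vee C>x]).
\end{equation}
Then the integral is at least $(\PP[R>0]+o(1))\FI(x)$. So, unless $R\le0$ a.s., $\PP[R>e^x]$ is asymptotically equivalent to the first term in \eqref{lineeq}.
\end{thm}

\begin{thm}\label{space}
Assume \eqref{II} and \eqref{C}. Then
\[
\PP[|R|>e^x]=\EE\Big[\max_{j\le p}\frac{\big(\xi\wedge\log\dist(\Psi(R),V_j)-x\big)^+}{\mu_j}\Big]+o(\FI(x)).
\]
\end{thm}

\begin{rem}
The setting of \cite{D} is the case $C=B^++D$, $\underline B=B-D$ of Theorem~\ref{line}, and its tail conditions give \eqref{tail}. (We read them with $B^++D$ in place of $B+D$, as they are used in the proof in \cite{D} and stated in \cite{CRZ}.) The integral in \eqref{lineeq} is at most $\FI(x)$ for large $x$, so \eqref{Dbounds} follows.

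The right-hand sides above involve only the bulk of the law of $R$. Restricting them to $\{|R|\le K\}$ changes them by at most $\PP[|R|>K]\FI(x)/\mu$. The matrices in Theorem~\ref{space} may be singular or reducible. In this generality cancellations can make the main term $o(\FI(x))$, and the theorems then give only that order.
\end{rem}

\subsection{Random Difference Equation}\label{secrde}

In this subsection $\Psi(t)=At+B$ with $\EE\log^+|B|<\infty$, and we assume that
\begin{equation}\tag{N}\label{N}
A\text{ is a.s. invertible, and no proper affine subspace is a.s. invariant under }\Psi .
\end{equation}
For $d=1$ this means that $A\ne0$ and that $R$ is not constant. We call $A$ \emph{irreducible} if $\{0\}$ and $\RR^d$ are its only a.s. invariant linear subspaces, which is automatic for $d=1$. We call it \emph{strongly irreducible} if no finite union of nonzero proper subspaces is a.s. invariant. Under \eqref{N} the law of $R$ drops out of the formula.

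\begin{thm}\label{rde}
Assume \eqref{N} and take $C=|B|$, so that $\xi=\log^+(\|A\|\vee|B|)$.
\begin{enumerate}
\item[(a)] If \eqref{C} holds, then
\begin{equation}\label{rdeeq}
\PP[|R|>e^x]=\EE\Big[\max_{j\le p}\frac{\big(\log(\|Q_jA\|\vee|Q_jB|)-x\big)^+}{\mu_j}\Big]+o(\FI(x)).
\end{equation}
If moreover $\EE\log|\det A|>-\infty$, the expectation is at least $\FI(x)/\mu_p$, so \eqref{rdeeq} is an asymptotic equivalence.
\item[(b)] Let $A$ be irreducible and $F_I\in\Lcal$. Then
\begin{equation}\label{irr}
\PP[|R|>x]\sim\frac1\mu\int_{\log x}^\infty\PP[\log(\|A\|\vee|B|)>y]\,dy
\end{equation}
holds if and only if \eqref{C} holds.
\end{enumerate}
\end{thm}

Let $\nu_x$ be the law of $R/|R|$ given $|R|>x$. A law on the unit sphere is called \emph{stationary} if it is invariant for the Markov kernel $u\mapsto Au/|Au|$.

\begin{cor}\label{dir}
Assume \eqref{N} and \eqref{C} with $C=|B|$, and let $A$ be irreducible.
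\begin{enumerate}
\item[(a)] If there is only one stationary law $\nu$, then $\nu_x\to\nu$ weakly.
\item[(b)] If $A$ is strongly irreducible, then $\PP[|\langle u,R\rangle|>x]\sim\FI(\log x)/\mu$ for all $u\neq0$.
\item[(c)] If $d=1$ and $\PP[A<0]>0$, then $\PP[R>x]\sim\PP[R<-x]\sim\FI(\log x)/(2\mu)$.
\end{enumerate}
\end{cor}

When $A>0$, the right tail depends on the ratio $B/A$.

\begin{cor}\label{ratio}
Let $d=1$, $A>0$ and $C=B^+$. Under \eqref{N} and \eqref{C},
\[
\PP[R>e^x]=\frac1\mu\EE\big[(\log(A\vee B)-x)^+;\ R>-B/A\big]+o(\FI(x)).
\]
\end{cor}

\begin{ex}
In Corollary~\ref{ratio} let $B=AY$, with $Y$ independent of $A$. Suppose that $G_I\in\Scal$ and $\FI\sim\GI$. The second condition follows from the first if, for instance, $Y$ is bounded above. Replacing $A\vee B$ by $A$ then costs $o(\FI(x))$, so
\[
\PP[R>x]=\big(\PP[R+Y>0]+o(1)\big)\,\GI(\log x)/\mu .
\]
Thus the lower bound for this example in \cite[Section~4]{K20} is sharp under these assumptions.
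\end{ex}

\begin{ex}
Lower exponents do contribute to \eqref{rdeeq}. Let $A=\operatorname{diag}(e^{-2},e^{-1})$ and $B=(e^X,e^{\theta X})$, where $0<\theta<1$ and $\PP[X>y]=y^{-2}$ for $y\ge1$. Then $\mu_1=1$, $\mu_2=2$, $L_1=\RR\times\{0\}$ and $L_2=\{0\}$. Hence
\[
\PP[|R|>e^x]\sim\EE\max\Big\{\theta X-x,\ \frac{X-x}2,\ 0\Big\}=\frac{1+((2\theta-1)^+)^2}{2x}.
\]
The constant varies with $\theta$, although neither the tail asymptotics of $|B|$ nor the limiting direction of a large $B$ does.
\end{ex}

\subsection{Idea of the proof}

We first show that, up to $o(\FI(x))$, the level $e^x$ is exceeded only if a big jump $\xi_{n+1}>x+n\mu$ occurs for some $n$. For this we stop the matrix product when its norm first rises above a curve $e^{\ell-na}$, and we solve the resulting renewal inequality. The stopping time is adapted from Zachary's proof of Veraverbeke's theorem \cite{Z}.

The majorant serves only to locate the jump, so it does not have to produce the right constant. Baccelli and Foss \cite{BF} use this strategy for queueing networks. Reversing time then turns the probability into the expected number of steps that the chain spends above $e^x$ after one big jump, and Theorem~\ref{met} counts these steps.

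For necessity we show that, when \eqref{C} fails, a large matrix acting on a large vector makes a further contribution. This part is an analogue of Korshunov's converse to Veraverbeke's theorem \cite{K97}.

\section{Proof}

Put $\phi(t)=t^+$ and $\widehat C=C\vee C'$ under \eqref{I}, and $\phi(t)=t$ and $\widehat C=C$ under \eqref{II}. In both cases
\begin{equation}\label{phi}
|\phi(\Psi(t))-A\phi(t)|\le\widehat C,\qquad|\phi(\Psi(t))|\le e^{\xi}(1+|\phi(t)|).
\end{equation}
By \eqref{fixed} and Kolmogorov's extension theorem there are $R_n^*\stackrel d=R$, $n\ge1$, such that $R_n^*=\Psi_n(R^*_{n+1})$ and $R^*_{n+1}$ is independent of the input with indices $1,\dots,n$. For $b>0$ define
\[
W=\sum_{n\ge0}\|\Pi_n\|e^{\xi_{n+1}},\qquad\widehat W=\sum_{n\ge0}\|\Pi_n\|\widehat C_{n+1},\qquad N_b=\sup_{n\ge0}(\xi_{n+1}-nb).
\]
These are a.s. finite, because $\|\Pi_n\|$ decays exponentially while $\xi_n$ and $\log^+\widehat C_n$ are $o(n)$. Iterating \eqref{I} or \eqref{II} gives $|\phi(R_1^*)|\le W+\|\Pi_n\||R^*_{n+1}|$. The last term tends to $0$ in probability, so
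\begin{equation}\label{dom}
|\phi(R_1^*)|\le W\quad\text{a.s.}
\end{equation}
If $F_I\in\Lcal$, then independence and \eqref{long} give
\begin{equation}\label{Nb}
\PP[N_b>x]\sim\FI(x)/b .
\end{equation}

\begin{prop}\label{nojump}
Under \eqref{C}, $\PP[W>e^x,\ N_\mu\le x]=o(\FI(x))$.
\end{prop}

\begin{proof}
Fix $0<b<a<\mu$ and $0<\gamma<1/4$. Let $w(x)=\PP[W>e^x]$.

\medskip\noindent\textit{Step 1: A renewal inequality.}
By Theorem~\ref{met} we may choose $\ell>0$ so that
\[
\tau=\inf\{n\ge1:\|\Pi_n\|>e^{\ell-na}\}\quad\text{satisfies}\quad\PP[\tau<\infty]\le\gamma .
\]
Put $c=\ell+\log2-\log(1-e^{b-a})$. On $\{\tau<\infty\}$ put $H=\log2+\log^+\|\Pi_\tau\|$, and let $W'$ be defined like $W$ from the input after time $\tau$. Given the past at time $\tau$, the variable $W'$ has the law of $W$. For $n<\tau$ the $n$th term of $W$ is at most $e^{\ell+N_b-n(a-b)}$. By submultiplicativity,
\begin{gather}
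W\le\tfrac12e^{N_b+c}+\tfrac12e^HW'\ind_{\{\tau<\infty\}},\notag\\
H\le\log2+\big(\ell-(\tau-1)a+\alpha_\tau\big)^+\le N_b+c.\label{H}
\end{gather}
Let $K>0$. If $W>e^x$ and $N_b\le x-K-c$, it follows that $\tau<\infty$, $H\le x-K$ and $W'>e^{x-H}$. Hence
\begin{equation}\label{renew}
\PP[W>e^x,\ N_b\le x-K-c]\le\EE[w(x-H);\ \tau<\infty,\ H\le x-K].
\end{equation}

\noindent\textit{Step 2: Contraction.}
We claim that there are $K$ and $x_0$ such that
\begin{equation}\label{contr}
\EE[\FI(x-H);\ \tau<\infty,\ H\le x-K]\le2\gamma\FI(x)\qquad\text{for }x\ge x_0 .
\end{equation}
Put $c'=c+a$. By \eqref{H} and \eqref{sum}, for all large $y$,
\[
\PP[\tau<\infty,\ H>y]\le\sum_{n\ge0}\PP[\alpha>y-c+na]\le a^{-1}\PP[\eta'>y-c'].
\]
The part of the expectation in \eqref{contr} with $H\le K$ is at most $\gamma\FI(x-K)\sim\gamma\FI(x)$. For large $K$ the remaining part is at most
\[
\PP[\tau<\infty,\ \eta>K,\ H>K\vee(x-\eta)]\le a^{-1}\Delta_{K-c'}(x-c'),
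\]
as one sees by conditioning on $\eta$. By \eqref{C2} we can fix $K$ so that this is at most $\gamma\FI(x)/2$ for large $x$. This proves \eqref{contr}.

\medskip\noindent\textit{Step 3: Conclusion.}
The function $s(x)=\sup_{0\le y\le x}w(y)/\FI(y)$ is finite and nondecreasing. By \eqref{renew} and \eqref{contr}, for $x\ge x_0$,
\[
s(x)\le s(x_0)+\sup_{y\ge x_0}\frac{\PP[N_b>y-K-c]}{\FI(y)}+2\gamma s(x).
\]
The middle term is finite by \eqref{Nb}, so $s^*=\sup_xs(x)<\infty$. By its definition, $s^*$ does not depend on $a,b,\gamma$. Since $\{N_\mu>x\}\subseteq\{N_b>x-K-c\}$, another use of \eqref{renew} and \eqref{contr} gives, for $x\ge x_0$,
\[
\PP[W>e^x,\ N_\mu\le x]\le2\gamma s^*\FI(x)+\PP[N_b>x-K-c]-\PP[N_\mu>x].
\]
By \eqref{Nb} the right side is $(2\gamma s^*+b^{-1}-\mu^{-1}+o(1))\FI(x)$. Let $\gamma\downarrow0$ and $b\uparrow\mu$.
\end{proof}

A big jump may point exponentially close to $V_j$. We therefore need the following uniform form of Theorem~\ref{met}, which is a version of Lyapunov regularity. Put
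\[
\Phi_n(z)=\max_{j\le p}e^{-n\mu_j}\dist(z,V_j).
\]

\begin{lem}\label{unif}
For each $\varepsilon>0$ there is an a.s. finite $n_0$, determined by $A_1,A_2,\dots$, such that for all $n\ge n_0$ and all $z\in\RR^d$,
\[
e^{-n\varepsilon}\Phi_n(z)-e^{-n/\varepsilon}|z|\le|T_nz|\le e^{n\varepsilon}\Phi_n(z)+e^{-n/\varepsilon}|z| .
\]
\end{lem}

\begin{proof}
Let $k$ be the number of finite $\chi_i$. Write $z=\sum_iz_ie_i$, and put $z'=\sum_{i\le k}z_ie_i$ and $m_n=\max_{i\le k}|z_i|e^{n\chi_i}$. Then $m_n\le\Phi_n(z)\le\sqrt d\,m_n$. The terms $o(n)$ below do not depend on $z$.

Since $n^{-1}\log|T_ne_i|\to\chi_i$, we have $|T_nz'|\le e^{o(n)}m_n$. For large $n$ and all $z$ we also have $|T_n(z-z')|\le e^{-n/\varepsilon}|z|$. It remains to bound $|T_nz'|$ from below.

The norm of $\wedge^kT_n$ is the product of the $k$ largest singular values of $T_n$, so it equals $e^{n(\chi_1+\dots+\chi_k)+o(n)}$. Every basis $k$-vector other than $e_1\wedge\dots\wedge e_k$ contains an $e_i$ with $\chi_i=-\infty$, so its image decays faster than any exponential. Hence $|T_ne_1\wedge\dots\wedge T_ne_k|=e^{n(\chi_1+\dots+\chi_k)+o(n)}$. For $i\le k$, replace $e_i$ by $z'$ in this product and apply Hadamard's inequality:
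\[
|z_i|\,|T_ne_1\wedge\dots\wedge T_ne_k|\le|T_nz'|\prod_{l\le k,\ l\ne i}|T_ne_l| .
\]
Thus $|T_nz'|\ge e^{o(n)}m_n$.
\end{proof}

Now put
\[
Z=\phi(\Psi(R)),\qquad\zeta_j=\xi\wedge\log\dist(Z,V_j),\qquad\Gamma_x=\max_{j\le p}\frac{(\zeta_j-x)^+}{\mu_j}.
\]

\begin{prop}\label{onejump}
If $F_I\in\Lcal$, then $\PP[|\phi(R_1^*)|>e^x,\ N_\mu>x]=\EE\Gamma_x+o(\FI(x))$.
\end{prop}

\begin{proof}
\textit{Step 1: Time reversal.}
By Bonferroni's inequality, the independence of the $\xi_n$ and \eqref{long}, the probability differs by $O(\FI(x)^2)$ from
\[
\sum_{n\ge0}\PP[|\phi(R_1^*)|>e^x,\ \xi_{n+1}>x+n\mu]=\sum_{n\ge0}\PP[|Z_n|>e^x,\ \xi>x+n\mu],
\]
where $Z_n=\phi(\Psi_n\circ\dots\circ\Psi_0(R))$. The equality comes from reversing the indices in $R_1^*=\Psi_1\circ\dots\circ\Psi_{n+1}(R^*_{n+2})$. By \eqref{phi},
\[
|Z_n-T_nZ|\le U_n:=\sum_{k=1}^n\|A_n\cdots A_{k+1}\|\widehat C_k .
\]
The variable $U_n$ is independent of $\xi$ and stochastically smaller than $\widehat W$. Therefore $\sum_n\PP[U_n>e^x/2,\ \xi>x+n\mu]=o(\FI(x))$. Put
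\[
J_x(s)=\#\{n\ge0:|T_nZ|>se^x,\ \xi>x+n\mu\}.
\]
Up to $o(\FI(x))$, our probability lies between $\EE J_x(2)$ and $\EE J_x(1/2)$.

\medskip\noindent\textit{Step 2: Counting.}
Fix $\varepsilon\in(0,\mu)$ and $K>0$, and take $n_0$ from Lemma~\ref{unif}. The event $\Omega_K=\{n_0\le K,\ |R|\le K\}$ is independent of $\xi$. On this event \eqref{phi} gives $|Z|\le e^{\xi+K}$, and so $\zeta_j\le\log\dist(Z,V_j)\le\zeta_j+K$. For $n\ge K$, Lemma~\ref{unif} has two consequences on $\Omega_K$.

If $n$ is counted by $J_x(1/2)$, then
\[
n<\varepsilon(\xi-x+K+2)\quad\text{or}\quad n(\mu_j-\varepsilon)<\zeta_j-x+K+2\ \text{ for some }j .
\]
Conversely, $n$ is counted by $J_x(2)$ if
\[
n\ge\varepsilon(\xi-x+K)\quad\text{and}\quad n(\mu_j+\varepsilon)<\zeta_j-x-2\ \text{ for some }j,
\]
because then $|T_nZ|\ge e^{x+2}-e^x$ and $\xi\ge\zeta_j>x+n\mu$.

Both $J_x(s)$ and $\Gamma_x$ vanish when $\xi\le x$. As $\mu_j\ge\mu$, we conclude that on $\Omega_K$
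\[
\frac\mu{\mu+\varepsilon}\Gamma_x-r_x\le J_x(2)\le J_x(1/2)\le\frac\mu{\mu-\varepsilon}\Gamma_x+r_x,
\]
where $r_x=\varepsilon(\xi-x)^++c\ind_{\{\xi>x\}}$ and $c=c(\varepsilon,K,\mu)$. On the whole space, $J_x(s)$ and $\Gamma_x$ are at most $(\xi-x)^+/\mu+\ind_{\{\xi>x\}}$. By \eqref{long}, for $s\in\{1/2,2\}$,
\[
\limsup_{x\to\infty}\frac{\EE|J_x(s)-\Gamma_x|}{\FI(x)}\le\frac\varepsilon{\mu(\mu-\varepsilon)}+\varepsilon+\frac{\PP[\Omega_K^c]}\mu .
\]
Let $K\to\infty$ and then $\varepsilon\to0$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{line} and \ref{space}]
By \eqref{dom} and Propositions~\ref{nojump} and~\ref{onejump},
\begin{equation}\label{master}
\PP[|\phi(R)|>e^x]=\EE\Gamma_x+o(\FI(x)).
\end{equation}
Under \eqref{II} this is Theorem~\ref{space}. Under \eqref{I} we have $p=1$ and $V_1=\{0\}$. Then $\EE\Gamma_x=\mu^{-1}\int_x^\infty\PP[\zeta_1>y]\,dy$, which gives \eqref{lineeq}.

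Now assume \eqref{tail}, and note that $\underline B\le\Psi(0)\le C$. Let $0<\delta<1$. If $R>\delta$ and $A\vee\underline B>2e^y/\delta$, then $\Psi(R)\ge A\delta+\underline B>e^y$, unless both $A>e^y$ and $\underline B\le-e^y$. So the integrand in \eqref{lineeq} is at least
\[
\PP[R>\delta]\big(\PP[A\vee\underline B>2e^y/\delta]-\PP[A>e^y,\ \underline B\le-e^y]\big).
\]
The integral of this over $(x,\infty)$ is $(\PP[R>\delta]+o(1))\FI(x)$. Let $\delta\downarrow0$.
\end{proof}

From now on we are in the setting of Subsection~\ref{secrde}, so $R_1^*=\sum_{n\ge0}\Pi_nB_{n+1}$. The next lemma rests on Furstenberg's maximal-mass argument, see \cite{BL}. Its qualitative part is close to results in \cite{FK,H,BP}. We include a proof, which uses no moment of $\|A^{-1}\|$.

\begin{lem}\label{anti}
Assume \eqref{N}. Then $AL_j=L_j$ a.s. For each $\varepsilon>0$ there is $\delta\in(0,1)$ such that for all $j$, all vectors $v$ and all matrices $M$,
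\[
\PP[\dist(v,V_j)\ge\delta|Q_jv|]\ge1-\varepsilon,\qquad\PP[|MR+v|\ge\delta(\|M\|\vee|v|)]\ge1-\varepsilon .
\]
\end{lem}

\begin{proof}
\textit{Step 1: If $v\notin L_j$, then $\PP[v\in V_j]=0$.}
For a linear subspace $S$ put $q(S)=\PP[S\subseteq V_j]$. By the definition of $V_j$,
\[
\PP[S\subseteq V_j\mid A_1,\dots,A_n]=q(T_nS).
\]
Let $r$ be the largest dimension of a subspace with $q(S)>0$. For distinct subspaces of dimension $r$, the events $\{S\subseteq V_j\}$ are a.s. disjoint. So $q$ attains a maximum $q^*>0$ over such subspaces, say at $S$. Since $\dim T_nS=r$ and $\EE q(T_nS)=q^*$, we have $q(T_nS)=q^*$ a.s. L\'evy's zero-one law now forces $q^*=1$.

If $\PP[v\in V_j]>0$, then $q(S+\RR v)>0$, so $v\in S$. Thus $S=L_j$ and the claim follows. Also $q(A_1L_j)=1$ a.s., which gives $A_1L_j=L_j$.

\medskip\noindent\textit{Step 2: The law of $R$ charges no proper affine subspace.}
For an affine subspace $S$ now put $q(S)=\PP[R_1^*\in S]$. Then
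\[
\PP[R_1^*\in S\mid\Psi_1,\dots,\Psi_n]=q\big((\Psi_1\circ\dots\circ\Psi_n)^{-1}S\big).
\]
Let $r$ be the smallest dimension with $q(S)>0$. Distinct subspaces of dimension $r$ again give a.s. disjoint events. As in Step 1, a maximiser $S$ satisfies $q(S)=q(\Psi_1^{-1}S)=1$ a.s. Minimality of $r$ gives $\Psi_1^{-1}S=S$ a.s., so $r=d$ by \eqref{N}.

\medskip\noindent\textit{Step 3: Uniformity.}
Let $f\ge0$ be a random continuous function on a compact metric space, with $\PP[f(u)=0]=0$ for every $u$. Then $\sup_u\PP[f(u)<\delta]\to0$ as $\delta\to0$. Otherwise there would be $u_n\to u$ with $\inf_n\PP[f(u_n)<1/n]>0$, and Fatou's lemma would give $\PP[f(u)=0]>0$.

Apply this to $\dist(u,V_j)$ on the unit sphere of $L_j^\perp$, noting that $\dist(v,V_j)=\dist(Q_jv,V_j)$ a.s. Apply it also to $|MR+v|$ on $\{\|M\|\vee|v|=1\}$. Homogeneity finishes the proof.
\end{proof}

\begin{lem}\label{stat}
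If $A$ is a.s. invertible and $\PP[|R|>x]$ is positive and slowly varying, then every weak limit point of $\nu_x$ is stationary.
\end{lem}

\begin{proof}
Let $R'=AR+B$. On $\{|R'|\le x\}$ we have $|R|\le\|A^{-1}\|(x+|B|)$. Condition on $(A,B)$ and use slow variation and dominated convergence. This gives $\PP[|R'|\le x\mid|R|>x]\to0$. The events $\{|R|>x\}$ and $\{|R'|>x\}$ have equal probability, so their symmetric difference has probability $o(\PP[|R|>x])$.

For fixed $(A,B)$, the directions of $At+B$ and $At$ become uniformly close as $|t|\to\infty$. Hence, for continuous $f$ on the sphere,
\[
\int f\,d\nu_x=\EE\big[f(R'/|R'|)\bigm||R'|>x\big]=\int\EE f(Au/|Au|)\,\nu_x(du)+o(1).
\]
The last integrand is continuous in $u$, so we may pass to a limit point.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rde}]
\textit{Step 1: Part (a) and sufficiency in (b).}
At first assume only that $F_I\in\Lcal$. Put
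\[
\xi^{(j)}=\log(\|Q_jA\|\vee|Q_jB|)\le\xi,\qquad\Gamma_x'=\max_{j\le p}(\xi^{(j)}-x)^+/\mu_j .
\]
Fix $\varepsilon>0$. Take $\delta$ from Lemma~\ref{anti}, so small that also $\PP[|R|>1/\delta]\le\varepsilon$. Given $(A,B)$, with probability at least $1-(2p+1)\varepsilon$ we have
\[
\delta^2e^{\xi^{(j)}}\le\dist(AR+B,V_j)\le(1+1/\delta)e^{\xi^{(j)}}\qquad\text{for all }j .
\]
On this event $|\Gamma_x-\Gamma'_x|\le c(\delta,\mu)\ind_{\{\xi>x\}}$. Off it, $|\Gamma_x-\Gamma'_x|\le(\xi-x)^+/\mu$. Since $\varepsilon$ is arbitrary, \eqref{long} gives
\begin{equation}\label{explicit}
\EE\Gamma_x=\EE\Gamma_x'+o(\FI(x)).
\end{equation}
Under \eqref{C}, this and \eqref{master} prove \eqref{rdeeq}.

If $\EE\log|\det A|=\chi_1+\dots+\chi_d$ is finite, then $V_p=\{0\}$. So $Q_p$ is the identity and $\EE\Gamma'_x\ge\FI(x)/\mu_p$. If $A$ is irreducible, the proper invariant subspaces $L_j$ are all zero. Then $\EE\Gamma_x'=\FI(x)/\mu$ for large $x$, and \eqref{C} implies \eqref{irr}.

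\medskip
For the rest of the proof let $A$ be irreducible, let $F_I\in\Lcal$, and assume \eqref{irr}. Then Lemma~\ref{stat} applies. Proposition~\ref{onejump} and \eqref{explicit} show that
\begin{equation}\label{exhaust}
\PP[|R_1^*|>e^x,\ N_\mu\le x]=o(\FI(x)).
\end{equation}
We shall deduce \eqref{C2}.

\medskip\noindent\textit{Step 2: A matrix acting on a large $R$.}
We claim that there are $c>0$ and $y_0$ such that for all $y\ge y_0$, $M\ne0$ and $v$,
\begin{equation}\label{two}
\PP\big[|R|>e^y,\ |MR+v|>c\|M\|e^y\big]\ge c\FI(y).
\end{equation}
Let $\nu$ be stationary, and let $S$ be the span of its support. Then $1=\nu(S)=\EE\nu(A^{-1}S)$, so $S$ is invariant and $S=\RR^d$. It follows that for some $c_1\in(0,1)$, all large $t$ and all unit vectors $u$,
\[
\nu_t\{z:|\langle u,z\rangle|>c_1\}\ge c_1 .
\]
Indeed, otherwise compactness and Lemma~\ref{stat} would give a stationary $\nu$ and a unit $u$ with $\int|\langle u,z\rangle|\,\nu(dz)=0$.

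Take for $u$ a top right singular vector of $M$, so that $|MR|\ge\|M\||\langle u,R\rangle|$. Then the event $\{|R|>t,\ |MR|>c_1\|M\||R|\}$ has probability at least $c_1\PP[|R|>t]$. On this event, $|MR+v|\le|MR|/2$ forces $s\le|R|\le3s/c_1$, where $s=2|v|/(3\|M\|)$. By slow variation,
\[
\sup_{s\ge0}\PP[|R|>t,\ s\le|R|\le3s/c_1]=o(\PP[|R|>t])\qquad\text{as }t\to\infty .
\]
Taking $t=e^y$ and using \eqref{irr}, we obtain \eqref{two}.

\medskip\noindent\textit{Step 3: Lower bound for two jumps.}
Apply Lemma~\ref{unif} with $\varepsilon<\mu\wedge(2\mu)^{-1}$, and Lemma~\ref{anti} with $L_1=\{0\}$. Since $\Pi_n\stackrel d=T_n$, there is a constant $n_1$ such that
\begin{equation}\label{slow}
\PP\big[|\Pi_nv|\ge e^{-2n\mu}|v|\big]\ge3/4\qquad\text{for all }n\ge n_1\text{ and all }v .
\end{equation}
Put $Y_n=\alpha_{n+1}-2n\mu$ and $x'=x+\log(2/c)$. For $K>y_0\vee0$ consider the disjoint events
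\[
E_n=\big\{Y_k\le K\text{ for }0\le k<n,\ \ Y_n>K,\ \ |R^*_{n+2}|>e^K,\ \ |R_1^*|>e^x\big\},\qquad n\ge n_1 .
\]
Condition on $(A_{n+1},B_{n+1})$ with $Y_n>K$, and apply \eqref{two} with $y=K\vee(x'-Y_n)$. With conditional probability at least $c\FI(y)$,
\[
|R^*_{n+2}|>e^K\qquad\text{and}\qquad|R^*_{n+1}|>2e^{x+2n\mu}.
\]
Next, $R_1^*=\Pi_nR^*_{n+1}+\sum_{k<n}\Pi_kB_{k+1}$, and the first $n$ pairs $(A_k,B_k)$ are independent of $(A_{n+1},B_{n+1},R^*_{n+2})$. Let $K$ and $x$ be so large that $\PP[\sup_kY_k>K]+\PP[W>e^x]\le1/4$. By \eqref{slow}, with conditional probability at least $1/2$ these pairs satisfy
\[
|\Pi_nR^*_{n+1}|>2e^x,\qquad\Big|\sum_{k<n}\Pi_kB_{k+1}\Big|\le e^x,\qquad\max_{k<n}Y_k\le K,
\]
and then $E_n$ occurs. Thus $\PP[E_n]\ge\frac c2\PP[\eta>K,\ Y_n>K\vee(x'-\eta)]$.

Put $c_2=2n_1\mu$. By \eqref{sum}, $\sum_{n\ge n_1}\PP[Y_n>y]\ge\GI(y+c_2)/(2\mu)$ for $y\ge0$. Conditioning on $\eta$ gives
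\begin{equation}\label{lower}
\sum_{n\ge n_1}\PP[E_n]\ge\frac c{4\mu}\Delta_{K+c_2}(x'+c_2).
\end{equation}

\noindent\textit{Step 4: Upper bound for two jumps.}
The events $E_n$ are disjoint, so \eqref{exhaust} gives
\[
\sum_{n\ge n_1}\PP[E_n]\le o(\FI(x))+\sum_{n,m\ge0}\PP\big[Y_n>K,\ |R^*_{n+2}|>e^K,\ \xi_{m+1}>x+m\mu\big].
\]
Drop the condition on $R^*_{n+2}$ when $m\ne n$, and the condition on $Y_n$ when $m=n$. The two remaining conditions are independent. By \eqref{long} the double sum is at most
\[
\Big(\sum_{n\ge0}\PP[Y_n>K]+\PP[|R|>e^K]\Big)\frac{(1+o(1))\FI(x)}\mu .
\]
The bracket tends to $0$ as $K\to\infty$. Together with \eqref{lower} and $F_I\in\Lcal$ this proves \eqref{C2}. Lemma~\ref{lemC} now gives \eqref{C}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{dir}]
By \eqref{irr}, Lemma~\ref{stat} applies, and (a) follows by compactness. In (c) the chain on $\{-1,1\}$ changes sign with probability $\PP[A<0]>0$. Its only stationary law is uniform, so (c) follows from (a).

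For (b) we use that, for invertible and strongly irreducible $A$, every stationary law gives mass zero to every hyperplane through the origin \cite[Proposition~III.2.3]{BL}. By Lemma~\ref{stat} and compactness,
\[
\lim_{\delta\to0}\limsup_{t\to\infty}\nu_t\{z:|\langle u,z\rangle|\le\delta\}=0 .
\]
The claim follows from this, slow variation and the inequalities
\[
\PP[|R|>x/\delta]\;\nu_{x/\delta}\{z:|\langle u,z\rangle|>\delta\}\le\PP[|\langle u,R\rangle|>x]\le\PP[|R|>x/|u|].\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{ratio}]
Setting \eqref{I} holds with $C'=B^-$. Fix $\varepsilon>0$. By Lemma~\ref{anti}, given $(A,B)$ we have $|AR+B|\ge\delta(A\vee|B|)$ with probability at least $1-\varepsilon$. On this event, for $x>0$,
\[
\big|\mu\Gamma_x-(\xi-x)^+\ind_{\{AR+B>0\}}\big|\le\log(1/\delta)\ind_{\{\xi>x\}} .
\]
Off this event the left side is at most $(\xi-x)^+$. Since $\varepsilon$ is arbitrary, \eqref{long} shows that its expectation is $o(\FI(x))$. Now apply \eqref{master}.
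\end{proof}

\begin{thebibliography}{99}
\bibitem{DFK} D. Denisov, S. Foss and D. Korshunov, \emph{Tail asymptotics for the supremum of a random walk when the mean is not finite}, Queueing Syst. 46 (2004).
\end{thebibliography}

\end{document}
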